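# Diffusive relaxation of the Metropolis algorithm for hard spheres in the whole strong mixing regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Metropolis algorithm for $N$ hard spheres in a torus of side $L$ and dimension $d\ge2$, where each sphere attempts displacements of length at most $h$. We first establish a moving particle inequality that holds at every density and for every $h>0$. Then, under strong spatial mixing, we prove a Poincaré inequality with a constant of the optimal order $L^2$ and a remainder that is exponentially small in the volume. Consequently, for any fixed step size, the algorithm mixes from a warm start in $O(L^2)$ sweeps throughout the strong mixing regime. The result is unconditional for packing fractions below $2^{-d}e/(1+e)$, which is about $0.18$ for disks. Some restriction on the starting point is necessary, because frozen configurations exist in this regime.

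## 1. Introduction

### 1.1. Hard spheres and the Metropolis algorithm

The first Markov chain Monte Carlo algorithm was introduced in 1953 [21] in order to sample hard disks. Let $d\ge2$, $\mathbb T=(\mathbb R/L\mathbb Z)^d$ and $V=L^d$. A finite set $\eta\subset\mathbb T$ is *admissible* if its points are at mutual distance at least $1$. Let $\Omega_N$ be the set of admissible configurations of $N$ unlabelled points, and let $\pi_N$ be the uniform distribution on $\Omega_N$.

Fix a step size $h>0$. At rate one, each sphere proposes a displacement drawn uniformly from the ball $B_h$ of radius $h$. The move is accepted when the new configuration is admissible. One unit of time is thus one *sweep*, that is, about $N$ proposals. The semigroup $(P_t)$ is reversible for $\pi_N$, with Dirichlet form

$$
\mathcal E_h(F)=\frac1{2|B_h|}\,\mathbb E_N\sum_{x\in\eta}\int_{B(x,h)}\mathbf 1\{\eta-x+y\in\Omega_N\}\big(F(\eta-x+y)-F(\eta)\big)^2dy. \tag{1.1}
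$$

Algorithms of this kind are believed to converge in polynomial time in the whole gas phase, see [11], and [8] for the history of the problem. For local moves, Diaconis, Lebeau and Michel [9] obtained precise spectral estimates as $h\to0$, for fixed $N$ and in a regime of vanishing density. Dimension one is treated in [16, 25].

The other published bounds we know of change the dynamics. When a sphere may jump anywhere in the torus, rapid mixing holds for packing fractions below $2^{-d-1}$ [16], and up to $0.154$ for disks [11]; see also [5]. When spheres may be created and destroyed, rapid mixing holds under spatial mixing conditions [10, 12, 17, 22].

For lattice gases with local moves, the theorem of Lu and Yau [19], see also [6], gives a relaxation time of order $L^2$ under a strong mixing condition. There are three obstacles to such a theorem for hard spheres.

- Exchanging the contents of two regions does not preserve admissibility.
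- Conditioning produces dense regions in which no mixing can be assumed.
- For small $h$ the chain need not be irreducible. There are periodic packings of disks, of arbitrarily low density, in which every short move is rejected [4, 13, 15].

### 1.2. Our contribution

We prove diffusive relaxation for every step size and in the whole gas phase, understood as the region of strong spatial mixing (Theorem 3.1). The range of densities does not depend on $h$. Jammed configurations only contribute a remainder of order $e^{-cV}$.

The main ingredient is Theorem 2.1, which holds at every density. It bounds the Dirichlet form of long jumps into vacant regions by $CL^2\mathcal E_h$. Path arguments of this type are classical for the exclusion process [24]. Carrying a vacant region along the path is the idea of the mobile clusters of [3]. In the continuum this first yields a large power of $L$ (Lemma 2.1). We reduce the power to $2$ by extracting from an arbitrary configuration a random family of occupation numbers that are exactly exchangeable.

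We then bound the variance by long jumps, revealing the spheres one at a time. This is the local-to-global argument of [1, 2], stopped at linear size as in [7]; a continuum version is developed in [17]. As in [14] for independent sets, the covariance bound it needs is transferred to a fixed number of particles by local limit estimates. We obtain these from a binomial component of the particle number, in the spirit of [20].

Section 2 states the results valid at all densities, and Section 3 those on relaxation. Their limitations are discussed in Section 4. Sections 5 to 7 contain the proofs, and the Appendix collects the identities of Palm calculus that we use.

### 1.3. Setup and notations

Balls $B(x,r)$ are open. The symbol $|\cdot|$ denotes length, volume or cardinality. Addition and removal of points are written $+$ and $-$, and $S_f(\eta)=\sum_{x\in\eta}f(x)$. The measure $\mathfrak m$ on finite subsets of $\mathbb T$ is defined by

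$$\int G\,d\mathfrak m=\sum_{n\ge0}\frac1{n!}\int_{\mathbb T^n}G(\{x_1,\dots,x_n\})\,dx .$$

We set $Z_N=\mathfrak m(\Omega_N)$ and always assume $Z_N>0$.

For a Borel set $A$ and an activity $s>0$, let $\mu_{A,s}$ be the probability measure proportional to $s^{|\eta|}\mathfrak m(d\eta)$ on the admissible subsets of $A$. Let $\bar n(A,s)$ be its mean number of points. Conditioning on $|\eta|=n$ gives a measure $\pi_{A,n}$ that does not depend on $s$.

Given a bounded measurable $F$ on $\Omega_N$, we put

$$\Delta(\eta,\eta')=(F(\eta)-F(\eta'))^2\,\mathbf 1\{\eta,\eta'\in\Omega_N\},$$

$$\mathcal D_U=\int\mathfrak m(d\omega)\iint_{U^2}\mathbf 1\{|u-v|\le h\}\,\Delta(\omega+u,\omega+v)\,du\,dv .$$

By (A.1), $\mathcal D_{\mathbb T}=2|B_h|Z_N\,\mathcal E_h(F)$.

We partition $\mathbb T$ into equal cubic *boxes* with side in $[b_0,2b_0]$. The constant $b_0=b_0(d,h)\ge10$ is fixed in Section 5.2. The *core* $\Lambda^\circ$ of a box $\Lambda$ is the set of its points at distance at least $1$ from $\mathbb T\setminus\Lambda$. We write $H(\eta)$ for the union of the cores of the boxes containing no point of $\eta$.

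Positive constants $C,c$ may change from line to line and never depend on $L$, $N$ or $F$. All statements are for $L$ larger than such a constant.

## 2. Moving a particle at arbitrary density

In this section the constants depend only on $d$ and $h$. The first lemma shows that one large vacant ball is enough to move any sphere, however tightly it is confined.

**Lemma 2.1.** *There exist $R\ge2$ and $q<\infty$ such that, for all $N$, $z\in\mathbb T$ and $r\ge R$,*

$$
\int\mathfrak m(d\zeta)\iint_{B(z,r)^2}\mathbf 1\{(\zeta+x+y)\cap B(z,R)=\emptyset\}\,\Delta(\zeta+x,\zeta+y)\,dx\,dy\le Cr^q\,\mathcal D_{B(z,2r)}. \tag{2.1}
$$

The exponent $q$ given by the proof diverges as $h\to0$. The next theorem replaces it by the diffusive exponent. Define

$$\mathcal G(F)=\frac1V\,\mathbb E_N\sum_{x\in\eta}\int_{H(\eta-x)}\big(F(\eta-x+y)-F(\eta)\big)^2dy .$$

**Theorem 2.1.** *For every $d\ge2$, $h>0$ and $N$, and every bounded $F$,*

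$$\mathcal G(F)\le CL^2\,\mathcal E_h(F).$$

Both results are proved in Section 5.

## 3. Main results on relaxation

### 3.1. The mixing assumption

**Assumption (S).** For a given $\lambda_*>0$, there exists $\chi<\infty$ such that, for all large $L$, all Borel $A\subset\mathbb T$, all $s\le\lambda_*$ and all $f\in L^2(A)$,

$$\operatorname{Var}_{\mu_{A,s}}(S_f)\le\chi\int_Af^2 .$$

This is a bound on the structure factor, uniform in the boundary condition. It follows from a uniform spectral gap for the birth and death dynamics of the measures $\mu_{A,s}$, by testing against $S_f$.

It also follows from strong spatial mixing. We say that *strong spatial mixing holds up to $\lambda_*$* if there are $C,c$ with the following property. For all bounded Borel $A,A',U\subset\mathbb R^d$ and all $s\le\lambda_*$, the laws of $\eta\cap U$ under $\mu_{A,s}$ and $\mu_{A',s}$ are within total variation distance $C|U|e^{-c\operatorname{dist}(U,A\triangle A')}$. Michelen and Perkins [22] proved this in a range containing every $\lambda_*<e/|B_1|$.

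**Lemma 3.1.** *Strong spatial mixing up to $\lambda_*$ implies (S).*

### 3.2. The Poincaré inequality

From now on, constants may also depend on $\lambda$, $\lambda_*$ and $\chi$.

**Theorem 3.1.** *Let $d\ge2$ and $h>0$. Assume (S), and let $0<\lambda<\lambda_*$. For all $N\le\bar n(\mathbb T,\lambda)$ and all bounded $F$,*

$$
\operatorname{Var}_{\pi_N}(F)\le CL^2\,\mathcal E_h(F)+e^{-cV}\|F\|_\infty^2. \tag{3.1}
$$

Inequalities with such a remainder are weak Poincaré inequalities in the sense of [26]. The next proposition shows that $L^2$ is the right order at every positive density.

**Proposition 3.1.** *In the setting of Theorem 3.1, assume also that $N\ge\rho_0V$ for a fixed $\rho_0>0$. Let $f(x)=\cos(2\pi x_1/L)$. Then*

$$\operatorname{Var}_{\pi_N}(S_f)\ge cV,\qquad \mathcal E_h(S_f)\le CVL^{-2}.$$

*In particular, in equilibrium, the correlation between $S_f(\eta_0)$ and $S_f(\eta_t)$ is at least $1-Ct/L^2$.*

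### 3.3. Application to sampling

**Corollary 3.1.** *In the setting of Theorem 3.1, for bounded $F$ and $t\ge0$,*

$$\operatorname{Var}_{\pi_N}(P_tF)\le e^{-ct/L^2}\operatorname{Var}_{\pi_N}(F)+e^{-cV}\|F\|_\infty^2 .$$

*If the initial law $\nu$ has density $g$ with respect to $\pi_N$, then*

$$\|\nu P_t-\pi_N\|_{TV}\le\|g\|_{L^2(\pi_N)}\big(e^{-ct/L^2}+e^{-cV}\big).$$

The algorithm can produce its own warm starts. Begin with the empty configuration and repeat the following $N$ times: add a sphere at a uniform admissible position, then run the algorithm for a time $t$. The procedure is declared to fail if no position is available.

**Corollary 3.2.** *In the setting of Theorem 3.1, the output of this procedure is within total variation distance $CV(e^{-ct/L^2}+e^{-cV})$ of $\pi_N$.*

Finally, let $\varphi=2^{-d}|B_1|N/V$ be the packing fraction.

**Corollary 3.3.** *Fix $\varphi_0<2^{-d}e/(1+e)$ and $h>0$. The conclusions of Theorem 3.1 and of Corollaries 3.1 and 3.2 hold whenever $\varphi\le\varphi_0$, with no further assumption.*

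This threshold is about $0.1828$ for $d=2$ and $0.0914$ for $d=3$. The results of this section are proved in Section 6.

## 4. Discussion

Corollary 3.1 has no analogue for arbitrary starting points. For $d=2$ and $h$ small, tiling the torus with one of the packings of [13] gives configurations that never move, at a fixed density within the range of Corollary 3.3.

Our constants deteriorate very quickly as $h\to0$, and we have not tried to optimise them. The paths we construct permute the spheres, so the results concern unlabelled configurations. The motion of a tagged sphere is a different question, studied for Brownian hard spheres in [23].

We do not claim that (S) holds up to the freezing transition seen in simulations. Since Theorem 2.1 needs no assumption on the density, any extension of the equilibrium estimate (S) extends Theorem 3.1 at once.

## 5. Proofs of Section 2

Since $\mathcal D_U$ is nondecreasing in $h$, we may assume $h\le1$.

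### 5.1. Proof of Lemma 2.1

Let $R_0=4/h$ and $\delta=h^2/20$. Let $n-1$ be the largest number of points of an admissible configuration in a closed ball of radius $R_0$. Set $R=2n+R_0+1$ and $U=B(z,2r)$.

*Step 1: crossing an empty tube.* Let $\omega$ be admissible, with no point at distance less than $R_0$ from a segment $[a,a']$. Let $|p-a|=|p'-a'|=R_0$, and assume that $\omega+p$ and $\omega+p'$ are admissible. We join these two configurations by short moves.

Put $e_0=(a-p)/R_0$ and let $o\in\omega$. Expanding $|o-a|^2\ge R_0^2$ gives $2(o-p)\cdot e_0\le|o-p|^2/R_0$. Hence, for $\tau\in[h/2,R_0]$,

$$
|o-p-\tau e_0|^2\ge\Big(1-\frac\tau{R_0}\Big)|o-p|^2+\tau^2\ge1+\frac{\tau^2}2\ge(1+\delta)^2 .
$$

The same bound holds on the radius ending at $p'$. Take the broken line $p,a,a',p'$ and remove a piece of length $h/2$ at each end. What remains is at distance at least $1+\delta$ from $\omega$.

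Choose at most $C(1+|a-a'|)$ points along it, including its ends, with spacing at most $h/2$. Replace each of them by an independent uniform point in the ball of radius $\delta$ around it. We call these random points *waypoints*. A sphere going from $p$ to $p'$ through the waypoints makes only admissible moves, each of length at most $h/2+2\delta\le h$.

*Step 2: bringing a sphere to the vacant ball.* Let $\zeta+x\in\Omega_N$ avoid $B(z,R)$, with $x\in B(z,r)$. Take a shortest segment from $z$ to $x$. Its coordinates vary by at most $L/2$, so for large $L$ we may lift a neighbourhood of it to $\mathbb R^d$. Let $e$ be its direction and set $z_t=z+te$.

Draw independent points $w_j$, uniform in $B(z_{2j},\delta)$, for $0\le j\le n$. The configuration

$$P=\zeta+x+w_0+\dots+w_n$$

is admissible. We join $\zeta+x$ to $\zeta+w_0$ through subsets of $P$.

For $p\in P$ at distance less than $R_0$ from the line, write $\{t:|p-z_t|<R_0\}=(\alpha_p,\beta_p)$. Ties between these numbers occur on a null set, which we discard. List the points with $\beta_p>0$ and $\alpha_p\le\alpha_x$ as $p_1,\dots,p_I$, by increasing $\alpha_p$. Listed points of $\zeta+x$ satisfy $\alpha_p\ge R-R_0$. So the first $n+1$ points of the list are the $w_j$. Moreover $p_I=x$ and $I\le Cr$.

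For $k\in\{n,n+1\}$ and $i\ge n+1$, let $W_i^k$ consist of the $k$ points among $p_1,\dots,p_i$ with the largest values of $\beta$.

Let $i\ge n+2$ and $t=\alpha_{p_i}$. Those of $p_1,\dots,p_i$ with $\beta\ge t$ lie in the closed ball of radius $R_0$ around $z_t$, so there are at most $n-1$ of them. It follows that

$$W_i^k=W_{i-1}^k+p_i-p',$$

where $p'$ is the point of $W_{i-1}^k$ with the smallest $\beta$, and that $t':=\beta_{p'}\in(0,t)$.

Every point of $P-W_{i-1}^k-p_i$ near the line has $\alpha\ge t$ or $\beta\le t'$. So this configuration has no point at distance less than $R_0$ from $[z_{t'},z_t]$. Also $|p_i-z_t|=|p'-z_{t'}|=R_0$. By Step 1, moving a sphere from $p_i$ to $p'$ joins $P-W_{i-1}^k$ to $P-W_i^k$. For $i<I$ the same is true with $P-x$ in place of $P$.

Since $W_I^{n+1}=x+W_{I-1}^n$, we obtain the chain

$$
\zeta+x=P-W^{n+1}_{n+1}\to\dots\to P-W_I^{n+1}=P-x-W^n_{I-1}\to\dots\to P-x-W^n_{n+1}=\zeta+w_0 .
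$$

The last equality holds because $w_0$ has the smallest $\beta$ among the $w_j$. This gives a random path in $\Omega_N$ of at most $Cr^2$ short moves, all inside $U$.

*Step 3: congestion.* Write the $j$-th move as $\omega_j+u_j\to\omega_j+v_j$, and let $\phi(\omega,u,v)$ be the integrand of $\mathcal D_U$. Terms corresponding to moves that do not exist are set to zero.

The $j$-th move involves one or two waypoints. If it involves only one, add an independent uniform point of $B(z,\delta)$. Let $Y$ be the union of $P$ and these two points. Then $Y=\omega_j+u_j+v_j+S$, where $S\subset U$ and $|S|=n+2$. Therefore $\phi(\omega_j,u_j,v_j)\le\Phi(Y)$, with

$$\Phi(Y)=\sum_{u,v,S}\phi(Y-u-v-S,u,v).$$

The sum is over distinct $u,v\in Y\cap U$ and sets $S$ of $n+2$ other points of $Y\cap U$.

Given $(\zeta,x)$, the $n+3$ auxiliary points of $Y$ have a joint density bounded by $C$. Also, $\Phi(Y)>0$ forces $|Y\cap U|\le Cr^d$, by admissibility. Applying (A.1) twice,

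$$
\begin{aligned}
\int\mathfrak m(d\zeta)\int dx\;\mathbb E\,\phi(\omega_j,u_j,v_j)&\le C\int\mathfrak m(d\zeta)\int_{U^{n+4}}\Phi(\zeta+y_1+\dots+y_{n+4})\,dy\\
&\le Cr^{d(n+4)}\int\Phi\,d\mathfrak m\le Cr^{d(2n+6)}\,\mathcal D_U .
\end{aligned}
$$

Here the first integral is over the pairs $(\zeta,x)$ of Step 2. By the Cauchy–Schwarz inequality along the path, the integral of $\mathbb E\,\Delta(\zeta+x,\zeta+w_0)$ over these pairs is at most $Cr^{d(2n+6)+4}\mathcal D_U$.

The law of $w_0$ does not depend on $x$. On the domain of integration of (2.1), we thus have

$$\Delta(\zeta+x,\zeta+y)\le2\,\mathbb E\,\Delta(\zeta+x,\zeta+w_0)+2\,\mathbb E\,\Delta(\zeta+y,\zeta+w_0).$$

This proves (2.1) with $q=d(2n+7)+4$. ∎

### 5.2. Proof of Theorem 2.1

Let $n_R$ be the largest number of points of an admissible configuration in a ball of radius $R$, and let $M=2n_R+2$. Fix $b_0$ so large that each core contains $2M+1$ disjoint balls of radius $R$. We choose such balls once and for all, and call them the *sites* of the box. For $s=(s_1,\dots,s_M)$, write $s_{[j]}=\{s_1,\dots,s_j\}$.

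*Step 1: slots.* We say that $s\in(\Lambda^\circ)^M$ is a *slot* for $\zeta$ in the box $\Lambda$ if

1. $(\zeta\cap\Lambda)+s_{[M]}$ is admissible;
2. some site of $\Lambda$ contains no point of $\zeta+s_{[M/2+1]}$.

The slot is said to be at *level* $j$ in the configuration $\zeta+s_{[j]}$. Given an admissible $\eta$, we define a measure $\sigma_\Lambda(\eta,\cdot)$ on pairs $(j,s)$ by

$$
\int\psi\,d\sigma_\Lambda=\sum_{j=0}^M\ \sum_{\substack{s_1,\dots,s_j\in\eta\cap\Lambda^\circ\\ \text{distinct}}}\ \int_{(\Lambda^\circ)^{M-j}}\psi(j,s)\,\mathbf 1\{s\text{ is a slot for }\eta-s_{[j]}\}\,ds_{j+1}\cdots ds_M .
$$

Its total mass $w_\Lambda(\eta)$ depends only on $\eta\cap\Lambda$, and is at most a constant $\bar w$. We claim that, for some constant $p\in(0,1)$,

$$
w_\Lambda(\eta)\ge p\,\bar w\qquad\text{for every admissible }\eta. \tag{5.1}
$$

Suppose first that $|\eta\cap\Lambda^\circ|\ge M$. Choose $M$ points of $\eta\cap\Lambda^\circ$, including all those in a given site, and list the latter last. This is a slot at level $M$, so $w_\Lambda(\eta)\ge1$.

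Suppose now that $|\eta\cap\Lambda^\circ|<M$. Then at least $M+1$ sites are empty. Placing $s_1,\dots,s_M$ within distance $1$ of the centres of $M$ of them gives a slot at level $0$, so $w_\Lambda(\eta)\ge|B_1|^M$. This proves (5.1).

When $\eta\cap\Lambda=\emptyset$, the last construction works for any prescribed $s_1\in\Lambda^\circ$. In that case the $s_1$-marginal of $\sigma_\Lambda$ has a density bounded below on $\Lambda^\circ$.

*Step 2: exchangeable levels.* For boxes $\Lambda,\Lambda'$, set

$$G(\Lambda,\Lambda')=\int\mathfrak m(d\eta)\,\mathbf 1\{\eta\cap\Lambda=\emptyset\}\int_{\Lambda'}dx\int_{\Lambda^\circ}dy\;\Delta(\eta+x,\eta+y).$$

By (A.1), $VZ_N\,\mathcal G(F)=\sum_{\Lambda,\Lambda'}G(\Lambda,\Lambda')$. When $\Lambda=\Lambda'$, some site avoids $\eta+x+y$. Lemma 2.1 then shows that the diagonal terms sum to at most $C\mathcal D_{\mathbb T}$.

When $\Lambda\ne\Lambda'$, choose a self-avoiding path of adjacent boxes $\Lambda=\Lambda_0,\dots,\Lambda_\ell=\Lambda'$, with $\ell\le CL$. We make this choice covariant under translations of the grid. Let $c_k$ be the centre of $\Lambda_k$.

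Given $\eta\in\Omega_{N-1}$, we decorate the boxes $k=0,\dots,\ell-1$ independently. With probability $w_{\Lambda_k}(\eta)/\bar w$, box $k$ is *active* and receives a pair $(j_k,s^k)$ drawn from the normalised measure $\sigma_{\Lambda_k}(\eta,\cdot)$. Otherwise it is inactive. Let $\mathbb Q$ be the resulting measure when $\eta$ is distributed according to $\mathfrak m$ restricted to $\Omega_{N-1}$.

Let $\mathcal A$ be the set of active indices, and put $\zeta=\eta-\sum_{k\in\mathcal A}s^k_{[j_k]}$. A point of a core is compatible with every point outside its box. By (A.1), for fixed $\mathcal A$ and fixed levels, $\mathbb Q$ is therefore given by

$$
\mathbf 1\Big\{\zeta\text{ admissible},\ |\zeta|+\sum_{k\in\mathcal A}j_k=N-1\Big\}\prod_{k\notin\mathcal A}\Big(1-\frac{w_{\Lambda_k}(\zeta)}{\bar w}\Big)\prod_{k\in\mathcal A}\frac{\mathbf 1\{s^k\text{ is a slot for }\zeta\}\,ds^k}{\bar w}\;\mathfrak m(d\zeta). \tag{5.2}
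$$

This expression depends on the levels only through their sum. Hence any permutation of the levels of the active boxes preserves $\mathbb Q$.

By the last remark of Step 1,

$$
G(\Lambda,\Lambda')\le C\int d\mathbb Q\;\mathbf 1\{0\in\mathcal A,\ j_0=0\}\int_{\Lambda_\ell}\Delta(\eta+x,\eta+s^0_1)\,dx. \tag{5.3}
$$

*Step 3: the path.* On the event in (5.3), let $0=k_0<\dots<k_J$ be the active indices, and set $k_{J+1}=\ell$. Their levels are $(0,j_{k_1},\dots,j_{k_J})$. Let $\eta_i$ be the configuration with the same $\zeta$, the same slots, and levels

$$(j_{k_1},\dots,j_{k_i},0,j_{k_{i+1}},\dots,j_{k_J}).$$

With $y_i=s_1^{k_i}$, consider the chain

$$
\eta+x=\eta_0+x\to\dots\to\eta_J+x\to\eta_J+y_J\to\eta_{J-1}+y_{J-1}\to\dots\to\eta_0+y_0 .
$$

An outward link changes two levels from $(0,j)$ to $(j,0)$. A return link changes two levels from $(j,1)$ to $(1,j)$. We split each link into at most $M$ *transfers* $\omega+u\to\omega+v$, each lowering one level by one and raising the other by one. The middle link is a single transfer. If $\eta+x$ is admissible, all these configurations belong to $\Omega_N$. There are at most $C\ell$ transfers, and each is attached to a pair $(k_i,k_{i+1})$.

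In a transfer between two slots, their levels in $\omega+u+v$ sum to at most $M+2$. One of them is then at most $M/2+1$. In the middle transfer, the slot has level $1$ in $\omega+u+v$. In both cases, property 2 gives a site of $\Lambda_{k_i}$ or $\Lambda_{k_{i+1}}$ that avoids $\omega+u+v$.

*Step 4: the cost of a pair.* Fix $0\le k<k'\le\ell$. Let $T_{k,k'}$ be the integral, against the measure in (5.3), of the sum of $\Delta$ over the transfers attached to $(k,k')$. These transfers exist only if $(k,k')=(k_i,k_{i+1})$ for some $i$. They are then determined by $x$, by $\eta_i$, and by the slots and levels of these two boxes in $\eta_i$.

For each fixed $\mathcal A$, (5.2) allows us to replace $\eta_i$ by $\eta$, at the price of replacing the condition $j_0=0$ by $j_k=0$. We then drop the condition $0\in\mathcal A$ and integrate out the decorations of the other boxes. Those strictly between $k$ and $k'$ must be inactive. By (5.1), this produces a factor at most $(1-p)^{k'-k-1}$.

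By (A.1), what remains is a bounded number of integrals against $\mathfrak m(d\zeta')\,ds^k\,ds^{k'}dx$. Here $\zeta'$ is $\eta$ without the occupied points of the two slots, and $s^{k'}$ is absent if $k'=\ell$. In each integral, $u$ and $v$ are two of the at most $2M+1$ coordinates of $(s^k,s^{k'},x)$, and $\omega$ is $\zeta'$ together with some of the others.

Integrating the unused coordinates costs a constant. Absorbing the remaining ones into $\omega$ by (A.1) also costs a constant, because an admissible configuration has a bounded number of points in each box. Using the empty site found in Step 3, we can apply Lemma 2.1 with $r=C(k'-k)$. With $g=k'-k$, this gives

$$T_{k,k'}\le C(1-p)^{g-1}g^q\,\mathcal D_{B(c_k,Cg)} .$$

*Step 5: summation.* By (5.3) and the Cauchy–Schwarz inequality,

$$G(\Lambda,\Lambda')\le CL\sum_{k<\ell}\ \sum_{g\ge1}(1-p)^{g-1}g^q\,\mathcal D_{B(c_k,Cg)} .$$

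By translation covariance, each box lies on at most $CL^{d+1}$ of the chosen paths. The sum of $\mathcal D_{B(z,Cg)}$ over all box centres $z$ is at most $Cg^d\mathcal D_{\mathbb T}$. The series in $g$ converges, so

$$\sum_{\Lambda,\Lambda'}G(\Lambda,\Lambda')\le CL^{d+2}\mathcal D_{\mathbb T}.$$

Dividing by $VZ_N$ concludes the proof. ∎

## 6. Proofs of Section 3

### 6.1. Proof of Lemma 3.1

By (A.2), the one-point and two-point densities of $\mu_{A,s}$ are

$$\rho_A(y)=s\,\mathbf 1_A(y)\,\mu_{A,s}\big(\eta\cap B(y,1)=\emptyset\big),\qquad \rho_A(x,y)=\rho_A(x)\,\rho_{A\setminus B(x,1)}(y).$$

Let $|x-y|\ge5$ and $r=\min(|x-y|-1,L/4)$, so that $r\ge c|x-y|$. Condition $\mu_{A,s}$ and $\mu_{A\setminus B(x,1),s}$ on the configuration outside $B(y,r)$. We obtain hard sphere measures on two subsets of a Euclidean ball, and these subsets agree in $B(y,r-1)$. Strong spatial mixing gives

$$|\rho_A(x,y)-\rho_A(x)\rho_A(y)|\le Ce^{-c|x-y|}.$$

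This bound is trivial for $|x-y|<5$. Therefore

$$\operatorname{Var}_{\mu_{A,s}}(S_f)\le\lambda_*\int_Af^2+C\iint_{A^2}|f(x)f(y)|e^{-c|x-y|}dx\,dy\le\chi\int_Af^2 .\qquad∎$$

### 6.2. Proof of Theorem 3.1

Set

$$\gamma=\tfrac12(2b_0)^{-d}e^{-\lambda_*(2b_0)^d},\qquad\varepsilon=2^{-d}\gamma/6,\qquad n_0=\lceil\varepsilon V\rceil .$$

A *cell* is the ball of radius $1/2$ at the centre of a box. A set is *spacious* if it contains at least $\gamma V$ cells.

Let $X_1,\dots,X_N$ be the points of $\eta\sim\pi_N$ in uniform random order, and put $A_j=\mathbb T\setminus\bigcup_{i\le j}B(X_i,1)$. Given $X_1,\dots,X_j$, the other points have law $\pi_{A_j,N-j}$.

Let $E_j$ be the event that $X_1,\dots,X_j$ leave at least $\gamma V$ boxes empty and that $N-j\le\bar n(A_j,\lambda_*)$. On $E_j$, the set $A_j$ is spacious.

**Lemma 6.1.** *Let $N\le\bar n(\mathbb T,\lambda)$. With $\pi_N$-probability at least $1-e^{-cV}$, at least $\gamma V$ boxes are empty. If $N>n_0$, then $\mathbb P(E_j^c)\le e^{-cV}$ for all $j\le N-n_0$.*

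*Proof.* There are at least $2\gamma V$ boxes, so the first claim is deterministic when $N\le n_0$.

Let $N>n_0$, and choose $s\le\lambda$ with $\bar n(\mathbb T,s)=N$. By (A.3), under $\mu_{\mathbb T,s}$ there are fewer than $\gamma V$ empty boxes with probability at most $e^{-cV}$. By Lemma 7.1(i), $\mu_{\mathbb T,s}(|\eta|=N)\ge cV^{-1/2}$. The first claim follows.

For the second claim, colour each point of $\eta\sim\mu_{\mathbb T,s}$ red with probability $j/N$. Let $A$ be the set of points at distance at least $1$ from all red points. Given the red points, the others have law $\mu_{A,(1-j/N)s}$.

The event that there are $N$ points, of which $j$ are red, has probability at least $cV^{-1/2}/(N+1)$. Conditionally on it, $A$ has the law of $A_j$. Before this conditioning, Lemma 7.2 bounds by $e^{-cV}$ the probability that $A$ is spacious and that more than $\bar n(A,\lambda_*)$ points are uncoloured. Dividing by the probability of the conditioning event and using the first claim gives the result. ∎

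We now prove the theorem. Let $j_0=\max(N-n_0,0)$ and $v_j=\mathbb E\operatorname{Var}(F\mid X_1,\dots,X_j)$. A subscript $j$ on expectations, variances and covariances will denote this conditioning.

Fix $j<j_0$, put $n=N-j$, and write $g(X_{j+1})=\mathbb E_{j+1}F-\mathbb E_jF$. By exchangeability and Lemma 7.1(ii), on $E_j$,

$$
\mathbb E_j\,g(X_{j+1})^2=\frac1n\operatorname{Cov}_j\Big(F,\sum_{i>j}g(X_i)\Big)\le\frac1n\Big(\operatorname{Var}_j(F)\cdot\kappa n\,\mathbb E_j\,g(X_{j+1})^2\Big)^{1/2}.
$$

So $\mathbb E_j\,g(X_{j+1})^2\le(\kappa/n_0)\operatorname{Var}_j(F)$ on $E_j$. By Lemma 6.1,

$$v_j-v_{j+1}\le\frac\kappa{n_0}v_j+e^{-cV}\|F\|_\infty^2 .$$

Since $N\le CV$ and $n_0\ge\varepsilon V$, the factor $(1-\kappa/n_0)^{-N}$ is bounded. Iterating gives

$$
\operatorname{Var}_{\pi_N}(F)=v_0\le Cv_{j_0}+CVe^{-cV}\|F\|_\infty^2. \tag{6.1}
$$

Suppose that $X_1,\dots,X_{j_0}$ leave at least $\gamma V$ boxes empty. This fails with probability at most $e^{-cV}$. Then $|A_{j_0}|\ge2^{-d}|B_1|\gamma V\ge3n_0|B_1|$, and Lemma 7.3 yields

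$$\operatorname{Var}_{j_0}(F)\le2\sum_{i>j_0}\mathbb E_{j_0}\operatorname{Var}(F\mid X_l,\ l\ne i).$$

Moreover $H_i:=H(\eta-X_i)$ consists of at least $\gamma V-n_0$ cores, so $|H_i|\ge cV$. A variance is at most the mean square deviation from any constant. Taking for this constant the average of $F(\eta-X_i+y)$ over $y\in H_i$, we get

$$
\operatorname{Var}(F\mid X_l,\ l\ne i)\le\frac CV\,\mathbb E\Big[\int_{H_i}\big(F(\eta-X_i+y)-F(\eta)\big)^2dy\ \Big|\ X_l,\ l\ne i\Big].
$$

Hence $v_{j_0}\le C\mathcal G(F)+e^{-cV}\|F\|_\infty^2$. Combining this with (6.1) and Theorem 2.1, and decreasing $c$, we obtain (3.1). ∎

### 6.3. Proof of Proposition 3.1

A move changes $S_f$ by at most $2\pi h/L$, so $\mathcal E_h(S_f)\le CVL^{-2}$.

For the variance, we use the notation of Section 7.1, with $A=\mathbb T$ and $\bar n(\mathbb T,s)=N$. By (A.3) and Hoeffding's inequality, the following holds with $\mu_{\mathbb T,s}$-probability at least $1-e^{-cV}$:

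- each of the sets $\{f\ge1/2\}$ and $\{f\le-1/2\}$ contains at least $cV$ free cells;
- the proportion of free cells that are occupied lies in $[\theta/2,(1+\theta)/2]$.

By Lemma 7.1(i), the same is true under $\pi_N$. On this event, (7.3) shows that the conditional variance of $S_f$ is at least $cV$.

The last assertion follows from the spectral inequality $\operatorname{Cov}(F,P_tF)\ge\operatorname{Var}(F)-t\mathcal E_h(F)$. ∎

### 6.4. Proofs of the corollaries

*Proof of Corollary 3.1.* Let $u(t)=\operatorname{Var}_{\pi_N}(P_tF)$. Since $\|P_tF\|_\infty\le\|F\|_\infty$, (3.1) gives

$$u'(t)=-2\mathcal E_h(P_tF)\le-cL^{-2}\big(u(t)-e^{-cV}\|F\|_\infty^2\big).$$

Gronwall's lemma proves the first bound. For a measurable set $E$ we have $\nu P_t(E)-\pi_N(E)=\operatorname{Cov}_{\pi_N}(g,P_t\mathbf 1_E)$. The second bound then follows from the Cauchy–Schwarz inequality. ∎

*Proof of Corollary 3.2.* Let $n\le N$, and condition $\pi_{n-1}$ on having at least $\gamma V$ empty boxes. By Lemma 6.1, this changes it by at most $e^{-cV}$ in total variation. The available volume is then at least $cV$. By (A.1), the law after insertion has a density with respect to $\pi_n$ that is at most

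$$\frac{Cn\,Z_n}{V Z_{n-1}}\le C,$$

because $nZ_n\le VZ_{n-1}$. By Corollary 3.1, each stage adds an error of at most $C(e^{-ct/L^2}+e^{-cV})$. Markov kernels do not increase total variation, and there are $N\le CV$ stages. ∎

*Proof of Corollary 3.3.* Let $\rho=\bar n(\mathbb T,\lambda)/V$. By (A.2) and Markov's inequality, $\rho\ge\lambda(1-\rho|B_1|)$. Hence

$$\rho|B_1|\ge\frac{\lambda|B_1|}{1+\lambda|B_1|}.$$

Choose $\lambda<\lambda_*<e/|B_1|$ so that the right-hand side is at least $2^d\varphi_0$. Assumption (S) holds by [22] and Lemma 3.1. ∎

## 7. Technical lemmas

### 7.1. Fixing the number of spheres

Let $A$ be spacious, let $s\in[\varepsilon',\lambda_*]$ for a fixed $\varepsilon'>0$, and write $\mu=\mu_{A,s}$.

A cell $B(z,1/2)\subset A$ is *free* if $\eta$ has no point in $B(z,3/2)\setminus B(z,1/2)$. Let $K$ be the number of free cells. Let $\mathcal F$ be the $\sigma$-field generated by the set of free cells and by the points outside them.

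A cell holds at most one point, and a point in a free cell is compatible with all points outside it. Hence, given $\mathcal F$, the free cells are occupied independently, at a uniform position, each with probability

$$\theta=\frac{s|B_{1/2}|}{1+s|B_{1/2}|}.$$

This number is bounded away from $0$ and $1$. By (A.3), there is $\gamma'>0$ such that

$$
\mu(K<\gamma'V+1)\le e^{-cV}. \tag{7.1}
$$

We also use the standard binomial estimates. Let $b_K(y)$ be the probability that a binomial variable with parameters $(K,\theta)$ equals the integer $\theta K+y$. For each fixed $a$ and all large $K$,

$$
(1+y^2/K)\,b_K(y)\le CK^{-1/2},\qquad b_K(y)\ge c_aK^{-1/2}\quad\text{if }|y|\le a\sqrt K. \tag{7.2}
$$

Finally, let $f_i$ be the average of $f$ over the $i$-th free cell, and let $\bar f$ be the mean of the $f_i$. If $m$ of the $K$ free cells are chosen uniformly, the sum of the corresponding $f_i$ has variance

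$$
\frac{m(K-m)}{K(K-1)}\sum_i(f_i-\bar f)^2. \tag{7.3}
$$

**Lemma 7.1.** *Assume (S). Let $A$ be spacious, let $\varepsilon'V\le n\le\bar n(A,\lambda_*)$, and choose $s$ with $\bar n(A,s)=n$. Then:*

*(i) $cV^{-1/2}\le\mu_{A,s}(|\eta|=n)\le CV^{-1/2}$;*

*(ii) for a constant $\kappa$ and all bounded $f$, $\operatorname{Var}_{\pi_{A,n}}(S_f)\le\kappa\,\mathbb E_{\pi_{A,n}}S_{f^2}$.*

*Proof.* Since $\bar n(A,s)\le sV$, we have $s\in[\varepsilon',\lambda_*]$. Put $E=\{K\ge\gamma'V\}$ and $Y=n-\mathbb E_\mu[\,|\eta|\mid\mathcal F]$. Then $\mu(|\eta|=n\mid\mathcal F)=b_K(Y)$, and $\mathbb E_\mu Y^2\le\chi V$ by (S). Part (i) follows from (7.1), (7.2) and Chebyshev's inequality.

For (ii), we first bound from below the one-point density of $\pi_{A,n}$. By (A.2), its value at $x\in A$ is

$$
s\,\frac{\mu\big(\eta\cap B(x,1)=\emptyset,\ |\eta|=n-1\big)}{\mu(|\eta|=n)}. \tag{7.4}
$$

Consider the $\mathcal F$-measurable event that $B(x,1)$ contains no point outside the free cells. It has probability at least $e^{-\lambda_*|B_1|}$. For a large constant $a$, its intersection with $E\cap\{|Y|\le a\sqrt V\}$ still has probability at least $c$.

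The ball $B(x,1)$ meets at most one cell. On this intersection, the event in the numerator of (7.4) therefore has conditional probability at least $cV^{-1/2}$, by (7.2) with $K$ or $K-1$ trials. So (7.4) is at least $c$, and

$$
\|f\|^2:=\int_Af^2\le C\,\mathbb E_{\pi_{A,n}}S_{f^2}. \tag{7.5}
$$

Next, work on $E$ and condition on $\mathcal F$ and $|\eta|=n$. Exactly $\theta K+Y$ free cells are occupied, and they are chosen uniformly. Adding the variances within the cells to (7.3), we see that the conditional variance of $S_f$ is at most $C\|f\|^2$. Its conditional mean is

$$\mathbb E_\mu[S_f\mid\mathcal F]+\frac YK\sum_if_i,\qquad\text{where}\qquad\Big(\frac YK\sum_if_i\Big)^2\le C\,\frac{Y^2}K\|f\|^2 .$$

With $m_f=\mathbb E_\mu S_f$, (7.2) and (S) give

$$
\mathbb E_\mu\big[(S_f-m_f)^2;\ E,\ |\eta|=n\big]\le CV^{-1/2}\big(\operatorname{Var}_\mu(S_f)+\|f\|^2\big)\le CV^{-1/2}\|f\|^2 .
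$$

On $E^c\cap\{|\eta|=n\}$, we use $S_f^2\le nS_{f^2}$ and $m_f^2\le CV\|f\|^2$. Adding a point lowers $K$ by at most one. By (A.2) and (7.1),

$$\mathbb E_\mu[S_{f^2};E^c]\le\lambda_*\|f\|^2\,\mu(K<\gamma'V+1)\le Ce^{-cV}\|f\|^2 .$$

So $E^c$ contributes at most $CVe^{-cV}\|f\|^2$. Dividing by $\mu(|\eta|=n)$ gives $\operatorname{Var}_{\pi_{A,n}}(S_f)\le C\|f\|^2$, and (7.5) concludes. ∎

**Lemma 7.2.** *If $A$ is spacious and $0<s\le\lambda<\lambda_*$, then $\mu_{A,s}\big(|\eta|\ge\bar n(A,\lambda_*)\big)\le e^{-cV}$.*

*Proof.* Write $\bar n(t)=\bar n(A,t)$, which is nondecreasing in $t$. For $t\in[\lambda,\lambda_*]$, conditioning on $\mathcal F$ gives

$$t\,\bar n'(t)=\operatorname{Var}_{\mu_{A,t}}(|\eta|)\ge\theta(1-\theta)\,\mathbb E_{\mu_{A,t}} K\ge cV.$$

Apply Markov's inequality to $(\lambda_*/s)^{|\eta|}$. The logarithm of the probability in the statement is at most

$$-\int_s^{\lambda_*}\big(\bar n(\lambda_*)-\bar n(t)\big)\frac{dt}t\le-\int_\lambda^{\lambda_*}\big(\bar n(\lambda_*)-\bar n(t)\big)\frac{dt}t\le-cV.\qquad∎$$

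### 7.2. Dilute systems

The last lemma is the usual consequence of Dobrushin's condition, see [16, 27].

**Lemma 7.3.** *If $|A|\ge3n|B_1|$, then under $\pi_{A,n}$ every bounded $F$ satisfies*

$$\operatorname{Var}(F)\le2\sum_{i=1}^n\mathbb E\operatorname{Var}(F\mid X_l,\ l\ne i).$$

*Proof.* Extend $F$ by zero to $A^n$. Let $\Pi_i$ resample $x_i$ uniformly in $A\setminus\bigcup_{l\ne i}B(x_l,1)$, a set of volume at least $2|A|/3$. Changing one other coordinate changes this law by at most $3|B_1|/(2|A|)\le1/(2n)$ in total variation.

Let $\delta_l$ denote the maximal oscillation in coordinate $l$. Then $\delta_i(\Pi_iF)=0$, and $\delta_l(\Pi_iF)\le\delta_l(F)+\delta_i(F)/(2n)$ for $l\ne i$. So $\Pi=n^{-1}\sum_i\Pi_i$ contracts $\sum_l\delta_l$ by the factor $1-1/(2n)$.

On admissible vectors, $\Pi$ is an average of conditional expectations, hence self-adjoint and nonnegative. The spectral theorem then gives $\mathbb E[F(F-\Pi F)]\ge\operatorname{Var}(F)/(2n)$, which is the claim. ∎

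## Appendix: Palm calculus

The definition of $\mathfrak m$ gives the multivariate Mecke identity, see [18, Chapter 4]. For measurable $G\ge0$,

$$
\int\mathfrak m(d\eta)\sum_{\substack{x_1,\dots,x_r\in\eta\\ \text{distinct}}}G(\eta-x_1-\dots-x_r,\,x)=\int\mathfrak m(d\zeta)\int_{\mathbb T^r}G(\zeta,x)\,dx. \tag{A.1}
$$

For the hard sphere measure, the case $r=1$ reads

$$
\mathbb E_{\mu_{A,s}}\sum_{x\in\eta}G(\eta,x)=s\int_A\mathbb E_{\mu_{A,s}}\big[\mathbf 1\{\eta\cap B(x,1)=\emptyset\}\,G(\eta+x,x)\big]\,dx. \tag{A.2}
$$

In particular, the reduced Palm distribution of $\mu_{A,s}$ at $x$ is $\mu_{A\setminus B(x,1),s}$.

Given the configuration outside a set $U$, the configuration in $U$ follows a hard sphere measure on a subset of $U$. Its partition function is at most $e^{s|U|}$, so

$$
\mu_{A,s}\big(\eta\cap U=\emptyset\mid\eta\setminus U\big)\ge e^{-s|U|}. \tag{A.3}
$$

Hence, among $r$ disjoint sets of volume at most $u$, the number of empty ones dominates a binomial variable with parameters $(r,e^{-su})$.

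## References

[1] V. L. Alev and L. C. Lau (2020). Improved analysis of higher order random walks and applications. *Proc. STOC*.

[2] N. Anari, K. Liu and S. Oveis Gharan (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. *Proc. FOCS*.

[3] L. Bertini and C. Toninelli (2004). Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle. *J. Stat. Phys.* 117.

[4] K. Böröczky (1964). Über stabile Kreis- und Kugelsysteme. *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 7.

[5] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. *J. Funct. Anal.* 232.

[6] N. Cancrini and F. Martinelli (2000). On the spectral gap of Kawasaki dynamics under a mixing condition revisited. *J. Math. Phys.* 41.

[7] Z. Chen, K. Liu and E. Vigoda (2021). Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. *Proc. STOC*.

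[8] P. Diaconis (2009). The Markov chain Monte Carlo revolution. *Bull. Amer. Math. Soc.* 46.

[9] P. Diaconis, G. Lebeau and L. Michel (2011). Geometric analysis for the Metropolis algorithm on Lipschitz domains. *Invent. Math.* 185.

[10] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

[11] T. P. Hayes and C. Moore (2014). Lower bounds on the critical density in the hard disk model via optimized metrics. arXiv:1407.1930.

[12] T. Helmuth, W. Perkins and S. Petti (2022). Correlation decay for hard spheres via Markov chains. *Ann. Appl. Probab.* 32.

[13] P. Höllmer, N. Noirault, B. Li, A. C. Maggs and W. Krauth (2022). Sparse hard-disk packings and local Markov chains. *J. Stat. Phys.* 187.

[14] V. Jain, M. Michelen, H. T. Pham and T.-D. Vuong (2023). Optimal mixing of the down-up walk on independent sets of a given size. *Proc. FOCS*.

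[15] M. Kahle (2012). Sparse locally-jammed disk packings. *Ann. Comb.* 16.

[16] R. Kannan, M. W. Mahoney and R. Montenegro (2003). Rapid mixing of several Markov chains for a hard-core model. *Proc. ISAAC*.

[17] A. Kuchukova, S. S. Vempala and D. J. Zhang (2026). Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748.

[18] G. Last and M. Penrose (2017). *Lectures on the Poisson Process*. Cambridge University Press.

[19] S. L. Lu and H.-T. Yau (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* 156.

[20] D. R. McDonald (1979). On local limit theorem for integer-valued random variables. *Theory Probab. Appl.* 24.

[21] N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller and E. Teller (1953). Equation of state calculations by fast computing machines. *J. Chem. Phys.* 21.

[22] M. Michelen and W. Perkins (2022). Strong spatial mixing for repulsive point processes. *J. Stat. Phys.* 189.

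[23] H. Osada (1998). Positivity of the self-diffusion matrix of interacting Brownian particles with hard core. *Probab. Theory Related Fields* 112.

[24] J. Quastel (1992). Diffusion of color in the simple exclusion process. *Comm. Pure Appl. Math.* 45.

[25] D. Randall and P. Winkler (2005). Mixing points on a circle. *Proc. RANDOM*.

[26] M. Röckner and F.-Y. Wang (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* 185.

[27] L. Wu (2006). Poincaré and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition. *Ann. Probab.* 34.
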